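\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\def\GN{{G_\mathrm{N}}}
\def\eps{\epsilon}
\def\bg{\bar g}
\def\Lie{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\sR{\mathsf{R}}
\def\sS{\mathsf{S}}
\def\sH{\mathsf{H}}
\def\fa{\mathfrak{a}}
\def\Op{\operatorname{Op}}
\def\ran{\operatorname{ran}}

\title{\bf Exactness in nonrelativistic, strong gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent With odd powers included, the leading order of the large $c$ expansion of General Relativity (GR) admits an arbitrary time-dependent family of stationary metrics. We determine which of these families are limits of GR, for analytic fields in a bounded vacuum region around any number of bodies, with no spatial symmetry or with axial symmetry. The necessary and sufficient condition is one energy balance law per body, together with constancy of each angular momentum in the axisymmetric case. When it holds the expansion can be solved to all orders, and it approximates exact solutions of the Einstein equations with an error exponentially small in $c$, on the whole of any compact time interval. No weak field assumption is made.
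\end{abstract}

\tableofcontents

\section{Introduction}
The expansion of GR in inverse powers of the speed of light began as a covariant form of the post-Newtonian approximation \cite{Dautcourt,TF}. It was later found to describe strong fields as well \cite{VdB,HHO}. Ergen, Hamamc{\i} and Van den Bleeken \cite{EHV} allowed odd powers of $c$ and derived the resulting leading order (LO) equations. These are the stationary Einstein equations, with time entering only as a parameter. They proposed that any stationary metric with time-dependent integration constants can serve as the starting point of the expansion.

Subsequent work has computed further orders. In \cite{EHVZ} the Lagrangian was obtained to order $c^{-2}$, and to order $c^{-4}$ in the even sector, and all subleading equations were shown to be sourced versions of one linear equation. The Lagrangian at order $c^{-3}$ is in \cite{Elbistan}, and time-independent solutions are studied in \cite{Zorba}. As far as we know, two questions have remained open for a general strong-field starting point. Can the subleading equations be solved? If so, does the series approximate any actual solution of GR?

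Our answer to both is the theorem in table \ref{maintab}. The LO equations of \cite{EHV} must be supplemented by a finite number of balance laws, which contain time derivatives. Nothing else is needed at any order. Moreover, the balance laws hold exactly when the LO solution is a limit of exact vacuum solutions. The time interval does not shrink as $c\to\infty$. It contains of order $c$ light-crossing times, during which the geometry changes by a finite amount. As an application we obtain exact solutions around a black hole in a slowly varying tidal field of finite strength.

Several ingredients are old. Surface integrals as integrability conditions go back to Einstein, Infeld and Hoffmann \cite{EIH}, and were used for compact bodies in \cite{TH}. Our energy integral is the Iyer--Wald variation of the energy \cite{IW}, evaluated on the time derivative of the LO fields. What is new is that these conditions are sufficient. Around flat space the Newtonian limit and its corrections have been justified rigorously, see e.g.\ \cite{Rendall,Oliynyk}. The closest strong-field result is Hintz's gluing of a small black hole along a geodesic \cite{Hintz}. There too the obstructions of a stationary linearized operator are removed by modulating parameters, and a formal solution is then corrected to an exact one. That work treats the horizon and the matching to an outer spacetime, which we do not, but its leading near-zone metric is a fixed Kerr metric. Here the leading metric is a general, evolving, stationary one. A related Fredholm analysis of the leading adiabatic response in a radial black hole problem appears in \cite{BC}. We credit the analytic tools where they are used.

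Section \ref{prepsec} fixes the setting and derives the balance laws. Section \ref{expsec} states and proves the theorem, using two technical lemmas that are established in appendices \ref{linapp} and \ref{shadapp}. Examples and limitations are collected in section \ref{disc}.

\section{GR in quasi-stationary form}\label{prepsec}

\subsection{The leading order}
Put $\eps=1/c$ and $x^0=ct$. We take all tensor components in the coordinates $(x^0,x^i)$ but regard them as functions of $(t,x^i)$. Thus $\partial_0=\eps\partial_t$, and a dot denotes $\partial_t$. In its Galilean gauge the ansatz of \cite{EHV} reads
\begin{equation}\label{ansatz}
g=\bg+\sum_{n\geq1}\eps^ng_n\,,\qquad \bg=-e^{-\Psi}(dx^0+C_idx^i)^2+e^{\Psi}k_{ij}dx^idx^j\,.
\end{equation}
With $F=dC$, and with indices and derivatives referring to $k_{ij}$, the vacuum LO equations are
\begin{gather}
\nabla^i\partial_i\Psi=\tfrac12e^{-2\Psi}F_{ij}F^{ij}\,,\qquad \nabla_i(e^{-2\Psi}F^{ij})=0\,,\nonumber\\
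R_{ij}[k]=\tfrac12\partial_i\Psi\partial_j\Psi-\tfrac12e^{-2\Psi}F_{il}F_j{}^l+\tfrac14e^{-2\Psi}k_{ij}F_{lm}F^{lm}\,.\label{LO}
\end{gather}
Let $\bg_t$ be the stationary metric obtained by freezing the parameter $t$ while $x^0$ runs over $\mathbb R$. Equations \eqref{LO} say that every $\bg_t$ is Ricci flat.

\subsection{The region and the assumptions}
Let $\Sigma\subset\mathbb R^3$ be a closed ball from whose interior $N\geq0$ open balls with disjoint closures have been removed. We call these holes the bodies and denote their boundaries by $S_1,\dots,S_N$. Let $U\supset\Sigma$ be a slightly larger open region of the same type. It is simply connected, and $U\setminus\Sigma$ consists of one outer and $N$ inner shells, which we call collars. Let $I$ be a compact time interval of positive length. We consider solutions of \eqref{LO} with the following properties.
\begin{itemize}
\item[(A1)] The fields are real-analytic in $(t,x)$ near $I\times\overline U$. The slices of constant time are spacelike, that is $e^{-2\Psi}k^{ij}C_iC_j<1$.
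\item[(A2)] One of two cases holds for all $t\in I$.

\emph{No spatial symmetry.} The Killing algebra of $\bg_t$ on $\mathbb R\times U$ is $\fa=\mathrm{span}(\partial_0)$.

\emph{Axial symmetry.} The regions and the fields are invariant under the rotation $\partial_\phi$, and the Killing fields of $\bg_t$ that commute with $\partial_\phi$ form $\fa=\mathrm{span}(\partial_0,\partial_\phi)$. In this case all tensors in this paper, including the exact solutions, are understood to be axisymmetric.
\end{itemize}
The second case includes the Schwarzschild and Kerr metrics. Assumption (A2) is only used on inner collars, so it can be dropped when $N=0$.

\subsection{Balance laws}
For any metric and any vector field $K$ define
\begin{equation}
Q_K^{\mu\nu}=\sqrt{-g}\,(\nabla^\mu K^\nu-\nabla^\nu K^\mu)\,,\qquad
\theta^\mu(h)=\sqrt{-g}\,(\nabla_\nu h^{\mu\nu}-\nabla^\mu h^\nu{}_\nu)\,.
\end{equation}
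The Ricci identity gives $2\sqrt{-g}R^\mu{}_\nu K^\nu=\partial_\nu Q^{\mu\nu}_K+\theta^\mu(\Lie_Kg)$. Take $K\in\fa$ and integrate over $S_a$ at fixed time, with the coordinate area element $dS_i$ pointing away from the body. The term $\partial_jQ_K^{ij}$ integrates to zero. Also $K^idS_i=0$, so the Ricci tensor can be replaced by the Einstein tensor. We obtain the off-shell identity
\begin{equation}\label{flux}
2\oint_{S_a}\sqrt{-g}\,G^i{}_\nu K^\nu dS_i=\eps\,\cF_{a,K}[g]\,,
\end{equation}
where
\begin{equation}\label{Fdef}
\cF_{a,\partial_0}=\frac{d}{dt}\oint_{S_a}Q^{i0}_{\partial_0}dS_i+\oint_{S_a}\theta^i(\dot g)\,dS_i\,,\qquad
\cF_{a,\partial_\phi}=\frac{d}{dt}\oint_{S_a}Q^{i0}_{\partial_\phi}dS_i\,.
\end{equation}
These functionals are polynomial in $\eps$ and involve at most two derivatives of $g$. We write their values at $g=\bg$, $\eps=0$ as $16\pi\GN\cE_a$ and $-16\pi\GN\dot J_a$. Here $J_a=-(16\pi\GN)^{-1}\oint Q^{i0}_{\partial_\phi}dS_i$ is the Komar angular momentum of $\bg_t$.

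To express $\cE_a$ in the LO variables we use two formulas valid for every stationary metric:
\begin{align}
Q^{i0}_{\partial_0}&=\sqrt k\,\big(e^{-2\Psi}F^{ij}C_j-\partial^i\Psi\big)\,,\\
\sqrt{-\bg}\,R[\bg]&=\sqrt k\,\big(R[k]-\tfrac12\partial_i\Psi\partial^i\Psi+\tfrac14e^{-2\Psi}F_{ij}F^{ij}\big)-\partial_i(\sqrt k\,\partial^i\Psi)\,.\label{KK}
\end{align}
The boundary current in the variation of the left side of \eqref{KK} is $\theta^i$. The boundary current of the right side has the same divergence for every variation. Cutting the variation off away from $S_a$ shows that the two have the same flux through $S_a$. Therefore
\begin{align}
16\pi\GN\,\cE_a={}&\frac{d}{dt}\oint_{S_a}\sqrt k\,\big(e^{-2\Psi}F^{ij}C_j-2\partial^i\Psi\big)dS_i\nonumber\\
&+\oint_{S_a}\sqrt k\,\big(\nabla_j\dot k^{ij}-\nabla^i\dot k^j{}_j-\dot\Psi\,\partial^i\Psi+e^{-2\Psi}F^{ij}\dot C_j\big)dS_i\,,\label{Edef}
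\end{align}
where $\dot k^{ij}=k^{il}k^{jm}\partial_tk_{lm}$.

On an LO solution the order $\eps$ part of $G_{\mu\nu}[\bg]$ is conserved with respect to $\bg_t$, by the Bianchi identity. Hence \eqref{flux} shows that $\cE_a$ and $\dot J_a$ do not change when $S_a$ is deformed within the vacuum region.

\section{The large $c$ expansion to all orders}\label{expsec}

\subsection{Statement}
The result is given in table \ref{maintab}. Its $C^m$ norms include derivatives with respect to both $t$ and $x^i$.

\begin{table}[!ht]
\framebox[\linewidth]{\begin{minipage}{0.94\linewidth}
\medskip
{\bf Theorem.} Let $\bg$ solve the LO equations \eqref{LO} and satisfy (A1) and (A2). The following are equivalent.
\begin{itemize}
\item[(a)] For $a=1,\dots,N$ and all $t\in I$ the balance laws hold:
\[\cE_a=0\,,\qquad\text{and in the axisymmetric case also}\quad \dot J_a=0\,.\]
\item[(b)] The vacuum equations at order $c^{-1}$ have a $C^2$ solution on $I\times\Sigma$.
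\item[(c)] For every $m\geq2$ the vacuum equations can be solved to all orders in $c^{-1}$, with coefficients $g_n\in C^m(I\times\Sigma)$.
\item[(d)] There are exact vacuum metrics $g^c$ on $I\times\Sigma$ with $g^c\to\bg$ in $C^2$ as $c\to\infty$.
\end{itemize}
Suppose these hold. For every $m\geq2$ and every sufficiently large $\kappa$, the series and the exact solutions can be chosen such that, for some constant $A$ and all large $c$,
\begin{equation}\label{main}
\|g_n\|_{C^m}\leq A\,\frac{n!}{\kappa^n}\,,\qquad
\Big\|\,g^c-\bg-\sum_{1\leq n\leq\kappa c/e}c^{-n}g_n\Big\|_{C^m}\leq A\,e^{-\kappa c/3}\,.
\end{equation}
In particular, truncation at any fixed order $n$ has error $O(c^{-n-1})$.
\medskip
\end{minipage}}
\caption{\label{maintab} Which leading order solutions are limits of GR.}
\end{table}

Necessity follows directly from \eqref{flux}. If (b) holds then $G[\bg+\eps g_1]=O(\eps^2)$, so the order $\eps^0$ part of $\cF$ vanishes, which is (a). If (d) holds then $\cF[g^c]=0$ for each $c$, and the limit of this equation is (a). Clearly (c) implies (b). It remains to derive (c), (d) and \eqref{main} from (a).

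We proceed in three steps. We first solve the hierarchy formally. We then show that the coefficients can be chosen to obey the first bound in \eqref{main} with $\kappa$ as large as we like. Finally we correct the truncated series to an exact solution. The correction amplifies errors by $e^{\Lambda c}$, where $\Lambda$ grows with the length of $I$. The freedom to take $\kappa$ large is what allows us to cover all of $I$.

\subsection{The linear problem}
By (A1), $\bg_t$ extends holomorphically to complex $t$ near $I$, and it remains Ricci flat there. Let the linearized Einstein operator and the divergence of $\bg_t$ act on tensors proportional to $e^{\omega x^0}$, with $\omega\in\mathbb C$. This defines operators on $\Sigma$,
\begin{equation}
L(\omega)=L_0+\omega L_1+\omega^2L_2:\cX\to\cY\,,\qquad B(\omega)=B_0+\omega B_1:\cY\to\cZ\,.
\end{equation}
Here $\cX=H^{s+2}$ and $\cY=H^s$ are Sobolev spaces of symmetric tensors, $\cZ=H^{s-1}$ is a space of vectors, and $s\geq3$ is a fixed integer. We suppress the dependence on $t$. The Bianchi identity reads $B(\omega)L(\omega)=0$. We collect the fluxes into a map
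\begin{equation}
\Phi:\cY\to W=\mathbb C^{N\dim\fa}\,,\qquad \Phi_{a,K}(f)=2\oint_{S_a}\sqrt{-\bg}\,f^i{}_\nu K^\nu dS_i\,.
\end{equation}

\begin{lemma}\label{lin}
There is a convex complex neighbourhood $D'$ of $I$ such that for all $t\in D'$:
\begin{itemize}
\item[(i)] $B(\omega)$ is onto for every $\omega$;
\item[(ii)] $\ran L(\omega)=\ker B(\omega)$ for $\omega\neq0$, and $\ran L_0=\ker B_0\cap\ker\Phi$;
\item[(iii)] $\Phi L_1$ maps $\ker L_0$ onto $W$.
\end{itemize}
\end{lemma}
The proof is in appendix \ref{linapp}. Part (ii) says that the fluxes are the only obstruction. Part (iii) says that stationary perturbations can carry arbitrary charges. Note also that $B_0L_1=-B_1L_0$, so $L_1$ maps $\ker L_0$ into $\ker B_0$.

We need solution operators that are holomorphic in $t$ and $\omega$. They are supplied by a theorem of Allan and Shubin \cite{AS}: \emph{a holomorphic family of surjective bounded operators between Hilbert spaces, defined on a convex open subset of $\mathbb C^n$, has a holomorphic right inverse.} We take $D'$ symmetric under conjugation. Averaging a right inverse with its conjugate then makes it real for real arguments.

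By (i) and (iii), $(B_0,\Phi)$ is onto. Let $\sS_0$ be a holomorphic right inverse. By (ii) and (iii), the map $(h,z)\mapsto(L_0h+\sS_0z,\,\Phi L_1h)$ is onto $\cY\oplus W$. Any preimage of $(f,\beta)$ has $z=(B_0,\Phi)f$. A holomorphic right inverse of this map therefore yields operators $\sR_0(t):\cY\to\cX$ and $\sH(t):W\to\cX$ with
\begin{equation}\label{RH}
L_0\sR_0f=f\ \ \text{if}\ B_0f=0=\Phi f\,,\qquad L_0\sH=0\,,\qquad \Phi L_1\sH=1\,.
\end{equation}

The range of $L(\omega)$ jumps at $\omega=0$. We remove the jump by defining
\begin{equation}
\tilde L(\omega)(w,b)=L(\omega)w+(L_1+\omega L_2)\sH b\,,\qquad (w,b)\in\cX\oplus W\,.
\end{equation}
For $\omega\neq0$ this equals $L(\omega)(w+\sH b/\omega)$. By the lemma and \eqref{RH}, $\ran\tilde L(\omega)=\ker B(\omega)$ for \emph{every} $\omega$. Choose a holomorphic right inverse $\sS$ of $B$ on $D'\times\mathbb C$. Then $(\tilde L,\sS)$ is onto $\cY$, so $\tilde L\sR+\sS\mathsf T=1$ for some holomorphic $\sR$ and $\mathsf T$. Applying $B$ gives $\mathsf T=B$. Thus
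\begin{equation}\label{split}
\tilde L\,\sR+\sS B=1\,,\qquad B\,\sS=1\,,
\end{equation}
with $\sR$ and $\sS$ holomorphic in $t\in D'$ and entire in $\omega$.

\subsection{Formal solution}\label{formsec}
Write $g^{[n]}=\bg+\dots+\eps^ng_n$. Suppose that its coefficients are holomorphic maps $D'\to\cX$ and that
\begin{equation}
G[g^{[n]}]=\eps^{n+1}f+O(\eps^{n+2})\,.
\end{equation}
For $n=0$ this is the LO equation. The next equation is $L_0g_{n+1}=-f$. The Bianchi identity gives $B_0f=0$, so $g_{n+1}=-\sR_0f$ is a solution provided $\Phi f=0$. By \eqref{flux}, $\Phi f$ is the coefficient of $\eps^n$ in $\cF[g^{[n]}]$.

For $n=0$ the condition $\Phi f=0$ is (a), continued analytically to $D'$. For $n\geq1$ we enforce it by the replacement $g_n\to g_n+\sH\,a(t)$, with $a(t)\in W$. Since $L_0\sH=0$, the equations already solved are unaffected. Derivatives of $a$ enter $f$ only through the term $L_1\sH\dot a$. Furthermore, the coefficient of $\eps^n$ in $\cF$ is affine in $g_n$. In particular, the terms of $f$ quadratic in $a$, which occur for $n=1$, have no flux. The condition therefore becomes
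\begin{equation}\label{ode}
\dot a+\Gamma(t)\,a=-\Phi f\,,
\end{equation}
with $f$ evaluated before the replacement and $\Gamma$ a holomorphic matrix. This linear equation has a holomorphic solution on all of $D'$ which is real on $I$.

Each $g_n$ is adjusted only once, so induction gives a formal solution to all orders. Since $s$ is arbitrary, this proves (c).

\subsection{Growth of the coefficients}\label{gevsec}
We keep the first $p$ orders of this solution, with $p\geq3$ to be fixed below. The remaining orders will be chosen anew, using \eqref{split}.

\subsubsection*{Norms}
We use Nagumo norms, as in \cite{CRSS}, with weights modelled on the Borel-plane norms of \cite{Costin}. Shift $t$ so that $0\in I$. Let $D$ be a bounded, convex, conjugation-symmetric open neighbourhood of $I$ with $\overline D\subset D'$. It contains a disc of some radius $r_0\leq1$ about $0$. Put
\begin{equation}
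d(t)=r_0\big(1-\inf\{\lambda>0:t\in\lambda D\}\big)\,,\qquad |f|_n=\sup_{t\in D}d(t)^n\|f(t)\|\,.
\end{equation}
The function $d$ is 1-Lipschitz, is positive exactly on $D$, and is affine along rays from $0$. Cauchy's estimate on a disc of radius $d(t)/(n+1)$, and integration along a ray, give for holomorphic $f$
\begin{equation}\label{nag}
|\dot f|_{n+1}\leq e(n+1)|f|_n\,,\qquad \Big|\int_0^tf\,\Big|_{n-1}\leq\frac{\sup_D|t|}{r_0}\,\frac{|f|_n}{n-1}\quad(n\geq2)\,.
\end{equation}

Fix any $Z\geq1$ and let $0<\eta<1$. For a formal series $u=\sum\eps^nu_n(t)$ with coefficients holomorphic in $D$, define
\begin{equation}
\|u\|_*=\sum_n\mu_n|u_n|_n\,,\qquad \mu_0=1\,,\quad\mu_n=\prod_{j=1}^n\min(\eta,Z/j)\,.
\end{equation}
We will choose $p$ large and then $\eta$ small. The symbol $\lesssim$ hides constants that may depend on $Z$, but not on $p$ or $\eta$ once $\eta$ is small enough in terms of $p$.

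Since $\mu_{j+n}\leq\mu_j\mu_n$, the $H^s$-valued series of finite norm form a Banach algebra, with a constant independent of $\eta$. Let $\partial_0^{-1}=\eps^{-1}\int_0^t$. From \eqref{nag} and $\mu_n/\mu_{n-1}=\min(\eta,Z/n)$ we obtain
\begin{equation}\label{ops}
\|\eps u\|_*\leq\eta\|u\|_*\,,\qquad\|\partial_0u\|_*\leq eZ\|u\|_*\,,\qquad
\|\partial_0^{-1}b\|_*\lesssim\Big(1+\frac1{p\eta}\Big)\|b\|_*\,,
\end{equation}
where the last bound is for series $b=O(\eps^{p+1})$.

For an operator family $P=\sum_jP_j(t)\omega^j$ that is holomorphic on $D'\times\mathbb C$, put $\Op(P)=\sum_jP_j(t)\partial_0^j$. On $D$ the norms of $P_j$ and $\dot P_j$ decay faster than any geometric sequence. Hence $\Op(P)$ is bounded, uniformly in $\eta$, however large $Z$ is. Since $[\partial_0,P_j]=\eps\dot P_j$, the commutator $[\partial_0^i,P_j]$ has norm at most $i(eZ)^{i-1}\eta\sup_D\|\dot P_j\|$. Summing over $i$ and $j$ gives, for any two such families,
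\begin{equation}\label{comp}
\|\Op(P')\Op(P)-\Op(P'P)\|\lesssim\eta\,.
\end{equation}

\subsubsection*{A fixed point}
For a $\cY$-valued series $y=O(\eps^{p+1})$ with $\|y\|_*\leq\eta^3$, set
\begin{equation}
(w,b)=\Op(\sR)y\,,\qquad u=w+\sH\,\partial_0^{-1}b\,,\qquad g=g^{[p]}+u\,.
\end{equation}
The linear map $y\mapsto u$ has norm $\lesssim1+1/(p\eta)$, so $\|u\|_*\lesssim\eta^2$. We will solve
\begin{equation}\label{aux}
G[g]+\Op(\sS)\Op(B)y=0\,.
\end{equation}
Its left side is $O(\eps^{p+1})$, because the $\eps^p$ coefficient of $u$ lies in $\ker L_0$. Write it as $y+G[g^{[p]}]+\mathcal R(y)$. Then $\mathcal R(0)=0$, and $\mathcal R$ is the sum of three terms.
\begin{enumerate}
\item $G[g^{[p]}+u]-G[g^{[p]}]-\Op(L)u$. The Einstein tensor is an analytic function of the 2-jet $(g,\partial g,\partial^2g)$, taken with respect to $(x^0,x^i)$. Its derivative at the jet of the frozen metric is $\Op(L)$. The jet of $g^{[p]}+u$ differs from the frozen jet by $\lesssim\eta$ in norm. Indeed, the order $\eps$ part of the difference does not depend on $p$, and the remainder is $O(\eta^2)$ at fixed $p$. So this term has Lipschitz constant $\lesssim\eta$ in $u$, and hence $\lesssim\eta+1/p$ in $y$.
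\item $\Op(L)u-\Op(\tilde L)(w,b)$. Using $L_0\sH=0$, this equals
\[\eps L_2\dot\sH\,b+(L_1+L_2\partial_0)\,\eps\dot\sH\,\partial_0^{-1}b\,.\]
By \eqref{ops} its norm is $\lesssim(\eta+1/p)\|y\|_*$.
\item $\big(\Op(\tilde L)\Op(\sR)+\Op(\sS)\Op(B)-1\big)y$. By \eqref{split} and \eqref{comp} its norm is $\lesssim\eta\|y\|_*$.
\end{enumerate}
Choose $p$ so large that $\mathcal R$ has Lipschitz constant at most $\frac12$ for all small $\eta$. The series $G[g^{[p]}]$ converges for small $\eps$, uniformly on $D$, and starts at order $p+1\geq4$. Its norm is therefore at most $\frac12\eta^3$ for small $\eta$. Thus $y\mapsto-G[g^{[p]}]-\mathcal R(y)$ is a contraction of the ball $\|y\|_*\leq\eta^3$. Its fixed point solves \eqref{aux} and is real on $I$.

Now put $z=\Op(B)y$ and take the divergence of \eqref{aux} with respect to the full series $g$. The Bianchi identity gives $\mathrm{div}_g\Op(\sS)z=0$. If $z_n$ were the first non-zero coefficient of $z$, the lowest order of this equation would read $B(0)\sS(0)z_n=z_n=0$. Hence $z=0$, and $G[g]=0$ as a formal series.

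\subsubsection*{Truncation}
Only finitely many factors in $\mu_n$ differ from $Z/j$. Finiteness of $\|u\|_*$ thus implies $|g_n|_n\leq A\,n!/Z^n$ for some $A$. On a fixed complex neighbourhood of $I$ we have $d\geq d_0>0$, with $d_0$ independent of $Z$. Put $\kappa=Zd_0$. Cauchy estimates in $t$ and Sobolev embedding give the first bound of \eqref{main} in $C^s$, with $\kappa$ as large as we please.

From now on $g^{[n]}$ denotes the truncation of this new series. For complex $|\eps|\leq\kappa/n$,
\begin{equation}
\|g^{[n]}-\bg\|_{C^s}\leq A\sum_{j=1}^n\frac{j!}{n^j}\leq\frac{3A}{n}\,.
\end{equation}
For large $n$, $G[g^{[n]}]$ is therefore holomorphic in $\eps$ on this disc, bounded uniformly in $n$, and has a zero of order $n+1$ at the origin. Take $\eps=1/c$ and $n=\lfloor\kappa c/e\rfloor$, and call the resulting metric $\hat g$. The Schwarz lemma yields
\begin{equation}\label{resid}
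\|G[\hat g]\|_{C^{s-2}}=O(e^{-\kappa c/e})\,,\qquad \hat g\to\bg\ \text{in}\ C^s\,.
\end{equation}

\subsection{Exact solutions}
Let $\Sigma_2\subset U$ be a region of the same type as $\Sigma$ that contains $\Sigma$ in its interior. The balance laws do not depend on the choice of spheres, so everything above applies on $\Sigma_2$.

\begin{lemma}\label{shad}
Given $\bg$, $I$, $\Sigma$, $\Sigma_2$ and $m\geq2$, there is a constant $\Lambda$ with the following property. Suppose that $\hat g\to\bg$ in $C^{m+7}(I\times\Sigma_2)$ as $c\to\infty$, and that $\sigma=\|G[\hat g]\|_{C^{m+5}}$ satisfies $e^{\Lambda c}\sigma\to0$. Then for large $c$ there is an exact vacuum metric $g^c$ on $I\times\Sigma$ with $\|g^c-\hat g\|_{C^m}\leq e^{\Lambda c}\sigma$.
\end{lemma}
The proof is in appendix \ref{shadapp}. Since $\Lambda$ does not depend on the subleading terms of $\hat g$, we may take $s=m+7$ and then any large $\kappa$ with $\kappa(1/e-1/3)>\Lambda$. Together with \eqref{resid}, the lemma gives the second bound of \eqref{main}, and hence (d).

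For $n\leq\kappa c/e$, successive terms $n!/(\kappa c)^n$ decrease by at least a factor $e$. This gives the statement about truncation at a fixed order and completes the proof of the theorem.

\section{Discussion}\label{disc}

\subsection{How restrictive is the energy balance?}
When $N=0$ there are no conditions: every analytic LO solution on a ball with spacelike slices is a limit of exact solutions. In that setting the proposal of \cite{EHV} holds as it stands.

With bodies present, consider the rescaling $\bg\to\lambda(t)^2\bg$, which preserves the LO equations. At $\eps=0$ we have $Q^{\mu\nu}\to\lambda^2Q^{\mu\nu}$ and $\theta^i(\dot\bg)\to\lambda^2\theta^i(\dot\bg)$, because $\theta^i(\bg)=0$. So \eqref{Fdef} gives
\begin{equation}\label{scal}
\cE_a\to\lambda^2\Big(\cE_a+M_a\frac{\dot\lambda}{\lambda}\Big)\,,\qquad M_a=\frac1{8\pi\GN}\oint_{S_a}Q^{i0}_{\partial_0}dS_i\,,
\end{equation}
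where $M_a$ is the Komar mass. Take a single body whose Komar mass never vanishes, with $J=0$ in the axisymmetric case. Then every LO solution obeying (A1) and (A2) becomes a limit of GR after a rescaling $\lambda(t)$, which is unique up to a constant factor. The shape of the field can be prescribed freely in time, and its overall size is then determined.

\subsection{Examples}
\subsubsection*{Kerr metric with time-dependent parameters}
Take the strongly massive, strongly rotating Kerr solution of \cite{EHV} on a shell outside the ergoregion, with analytic parameters $M(t)>0$ and $a(t)$. It solves \eqref{LO}, and (A1) and (A2) hold.

We evaluate \eqref{Edef} on a large sphere. There the fields differ from those of Schwarzschild by $O(r^{-2})$, which does not contribute in the limit $r\to\infty$. For Schwarzschild,
\[\Psi=-\log(1-2\GN M/r)\,,\qquad k=dr^2+(r^2-2\GN Mr)\,d\Omega^2\,.\]
The first line of \eqref{Edef} is $16\pi\GN\dot M$. In the second line the $k$ and $\Psi$ terms give $\mp16\pi\GN^2M\dot M/(r-2\GN M)$ and cancel. Hence $\cE=\dot M$, while $J=Ma$.

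This family is therefore a limit of axisymmetric vacuum solutions only if $M$ and $a$ are both constant. Time-dependent integration constants cannot in general be chosen freely.

\subsubsection*{A black hole in a varying tidal field}
Let $\ell=\GN M$ be constant, and put $\rho=\sqrt{r^2-2\ell r}\,\sin\vartheta$ and $z=(r-\ell)\cos\vartheta$. The Schwarzschild metric with a quadrupole distortion \cite{GH}, rescaled by $\lambda^2$, is
\begin{gather}
\bg=\lambda^2\Big[-e^{2u}\Big(1-\frac{2\ell}r\Big)(dx^0)^2+e^{2v-2u}\Big(\frac{dr^2}{1-2\ell/r}+r^2d\vartheta^2\Big)+e^{-2u}r^2\sin^2\vartheta\,d\phi^2\Big]\,,\nonumber\\
u=q\,\big(z^2-\tfrac12\rho^2\big)\,,\qquad v=-2q\ell(r-\ell)\sin^2\vartheta+q^2\rho^2\big(\tfrac14\rho^2-2z^2\big)\,.\label{tidal}
\end{gather}
Let $q(t)$ and $\lambda(t)>0$ be analytic, and let $\Sigma$ be a shell in $r>2\ell$. Assumption (A2) holds at $q=0$. By the compactness argument in appendix \ref{linapp}, it then holds for $|q|<q_0$, where $q_0>0$ is independent of $c$. The angular momentum vanishes and the Komar mass is $\lambda^2M$.

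For $\lambda=1$ we have $k=e^{2V}(d\rho^2+dz^2)+\rho^2d\phi^2$ with $\dot V=\dot v$, and $\dot\Psi=-2\dot u$. The first line of \eqref{Edef} vanishes. The second is an integral along a curve of constant $r$ in the flat $(\rho,z)$ half-plane:
\begin{equation}
16\pi\GN\cE=2\pi\int\big(2\dot v\,\partial_n\rho-2\rho\,\partial_n\dot v+2\rho\,\dot u\,\partial_n\Psi\big)\,ds\,.
\end{equation}
As $r\to2\ell$ we have $\rho\,\partial_n\Psi\,ds\to-2dz$ and $v\to2u-2q\ell^2$, and the middle term tends to zero. So the integral becomes $2\pi\int_{-\ell}^{\ell}(2\dot v-4\dot u)\,dz=-16\pi\ell^3\dot q$. Restoring $\lambda$ with \eqref{scal},
\begin{equation}
\cE=\lambda^2M\Big(\frac{\dot\lambda}\lambda-\ell^2\dot q\Big)\,.
\end{equation}
The horizon area is $16\pi\ell^2\lambda^2e^{-2q\ell^2}$, so the balance law says precisely that this area is constant. This agrees with the adiabatic invariance of the area advocated in \cite{Bekenstein}.

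The theorem supplies the converse. For \emph{every} analytic tidal history with $|q(t)|<q_0$, there are exact vacuum solutions on $I\times\Sigma$ that converge to \eqref{tidal} with $\lambda=e^{q\ell^2}$. The tidal field is treated nonlinearly and stays finite as $c\to\infty$.

\subsection{Matter}
Suppose $\bg$ continues smoothly through the bodies, where it solves the LO equations of \cite{EHV} with sources. If the balance laws hold, extend $g^c-\bg$ and the $g_n$ into the bodies by a fixed bounded linear extension operator. Define the energy-momentum tensor by the Einstein equations. It is exactly conserved, is supported in the bodies, and has the prescribed leading order.

So the same balance laws are necessary and sufficient for such sources, provided that, as in \cite{EHV}, no equation of state is imposed. They do not follow from the LO conservation equations of \cite{EHV}, which contain no time derivatives.

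\subsection{On the scope of the result}
The theorem concerns a bounded region without ergoregions, and no boundary conditions are imposed on it. The subleading terms and the exact solutions are therefore not unique. Selecting among them requires a model for the bodies and matching to a wave zone, which is where absorption and radiation reaction would enter.

We do not claim that the series converges. For $N\geq1$, assumption (A2) excludes a flat leading metric, which is the post-Newtonian case. It also excludes families that acquire extra Killing fields at isolated times, unless these fail to commute with an imposed axial symmetry.

\appendix
\section{The linearized equations on a region with holes}\label{linapp}
We prove lemma \ref{lin}. We use the standard facts that elliptic boundary value problems are Fredholm, and that elliptic systems with analytic coefficients have analytic solutions \cite{Morrey}.

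The metric $\bg=\bg_t$ may be complex. We keep $t$ so close to $I$ that $\mathrm{Re}\,\bg^{ij}$ is positive definite. Let $\bar h$ be the trace reverse of $h$, and put $V^\nu(h)=\nabla_\mu\bar h^{\mu\nu}$. The linearized Einstein operator is
\begin{equation}\label{dG}
\delta G(h)_{\mu\nu}=(Ph)_{\mu\nu}+\nabla_{(\mu}V_{\nu)}-\tfrac12\bg_{\mu\nu}\nabla\!\cdot\!V\,,\qquad Ph=-\tfrac12\Box\bar h+\text{curvature terms}\,.
\end{equation}
At fixed $\omega$, the operators $P$ and $\Box$ are elliptic on $U$.

We use the bilinear pairing $\langle v,f\rangle=\int\sqrt{-\bg}\,v^{\mu\nu}f_{\mu\nu}\,d^3x$. The dual of $H^s(\Sigma)$ is the space of $H^{-s}$ distributions supported in $\Sigma$. Since $\delta G$ is formally self-adjoint, the transpose of $L(\omega)$ is $L(-\omega)$. In the axisymmetric case all operators commute with averaging over rotations, so the arguments restrict to invariant tensors.

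\subsubsection*{Continuation of pure gauge solutions}
The following argument is in the spirit of \cite{Nomizu,AH}.

\emph{Let $h$ be $e^{-\omega x^0}$ times a polynomial in $x^0$ whose coefficients are distributions on $U$. Suppose that $\delta G(h)=0$ and that $h$ vanishes on the outer collar. Then $h=\Lie_Y\bg$ for a unique vector field $Y$ that vanishes on the outer collar.}

On a small ball $O\subset U$, solve $\Box Y'=V(h)$ with $Y'$ of the same form in $x^0$. This is a triangular elliptic system, so it is locally solvable. Then $h'=h-\Lie_{Y'}\bg$ satisfies $V(h')=0$ and $Ph'=0$, and is therefore analytic on $\mathbb R\times O$.

By the Ricci identity, the equation $\Lie_Y\bg=h'$ is equivalent to an inhomogeneous linear system that gives all first derivatives of $(Y_\mu,\nabla_{[\mu}Y_{\nu]})$ in terms of these quantities. Its coefficients are analytic. Suppose it has a solution near one point of $\mathbb R\times O$. Integration along straight rays extends that solution analytically to all of $\mathbb R\times O$, and the system continues to hold by analyticity.

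It follows that the set of points of $U$ near which $h$ is pure gauge is open and closed. It contains the outer collar, so it is all of $U$. The same argument continues each local $Y$ uniquely along every path. As $U$ is simply connected, the claim follows. Taking $h=0$ in the continuation argument shows that local Killing fields extend uniquely to $\mathbb R\times U$.

\subsubsection*{Assumption (A2) is an open condition}
Suppose that $\bg_{t_j}$ has a Killing field $K_j$ outside the complexification of $\fa$, where $t_j\to t\in I$. In the axisymmetric case, suppose also that $K_j$ commutes with $\partial_\phi$. Normalize the data $(K_j,\nabla K_j)$ at one point to have unit length and to be orthogonal to the data of $\fa$. By the system above, a subsequence converges to a Killing field of $\bg_t$ that contradicts (A2).

So (A2) holds, over $\mathbb C$, on a convex complex neighbourhood $D'$ of $I$. In particular, any Killing field on an inner collar, axisymmetric in the second case, belongs to $\fa$ and is independent of $x^0$.

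\subsubsection*{Proof of (i)}
Take $f^{ij}=\partial_iv^j+\partial_jv^i-\delta^{ij}\partial_lv^l$, $f^{0i}=\partial_iv^0$ and $f^{00}=0$. The principal part of $B(\omega)f$ is then the flat Laplacian of $v^\nu$. By the Dirichlet problem, $\ran B(\omega)$ is closed and of finite codimension. An element $Y$ of its annihilator defines a Killing field $e^{-\omega x^0}Y$ that vanishes on the outer collar. Hence $Y=0$.

\subsubsection*{The range of $L(\omega)$ is closed}
Let $n$ be the Euclidean unit normal to $\partial\Sigma$. Consider $Ph=f$ with ten boundary conditions: $V=0$, and the six Dirichlet conditions that $\bar h^{\mu\nu}=n^{(\mu}y^{\nu)}$ for some vector $y$.

This boundary problem is elliptic. A decaying solution of the half-space model problem that satisfies the Dirichlet conditions is $\bar h^{\mu\nu}=n^{(\mu}y^{\nu)}e^{i\zeta\cdot x}$, with $\zeta\cdot n$ not real. The condition $V=0$ reads $(\zeta\cdot n)\,y+(\zeta\cdot y)\,n=0$. Contraction with $\zeta$ gives $\zeta\cdot y=0$, and then $y=0$.

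The problem therefore has a bounded solution operator on a closed subspace of $\cY$ of finite codimension. If in addition $B(\omega)f=0$, the divergence of \eqref{dG} gives $\Box V=0$. Thus $V$ lies in the finite-dimensional kernel of a Dirichlet problem. After finitely many further linear conditions on $f$ we have $V=0$, and so $L(\omega)h=f$. Hence $\ran L(\omega)$ contains a closed subspace of finite codimension in $\ker B(\omega)$, and is itself closed.

\subsubsection*{Proof of (ii)}
Given $K_1,\dots,K_N\in\fa$, put $X=\sum_a\chi_aK_a$. Here $\chi_a$ is a radial cutoff that equals $1$ near the $a$-th collar and $0$ near the other collars. The tensor $\Lie_X\bg$ is smooth and supported in the interior of $\Sigma$. Gauss' theorem gives
\begin{equation}\label{gauss}
\langle\Lie_X\bg,f\rangle=-\sum_a\Phi_{a,K_a}(f)\qquad\text{if }B_0f=0\,.
\end{equation}
Since $L_0\Lie_X\bg=0$, this shows that $\Phi L_0=0$.

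Conversely, let $v$ annihilate $\ran L(\omega)$. Then $L(-\omega)v=0$ on $U$, so $e^{-\omega x^0}v=\Lie_Y\bg$ with $Y=0$ on the outer collar. By uniqueness $Y=e^{-\omega x^0}Y_0(x)$. On the $a$-th inner collar $Y$ is Killing, so it equals some $K_a\in\fa$. If $\omega\neq0$, this forces $K_a=0$.

In either case $Y_0-X$ is supported in $\Sigma$. It lies in $H^{1-s}$, because the Killing operator has injective symbol. Its contribution to $\langle v,f\rangle$ can thus be integrated by parts, and it vanishes when $B(\omega)f=0$. So $v$ annihilates $\ker B(\omega)$ if $\omega\neq0$. By \eqref{gauss}, it annihilates $\ker B_0\cap\ker\Phi$ if $\omega=0$. Since the range is closed, (ii) follows.

\subsubsection*{Proof of (iii)}
Suppose that $\sum_a\Phi_{a,K_a}(L_1h)=0$ for all $h\in\ker L_0$, and put $v=\Lie_X\bg$. By \eqref{gauss} and $L_1^T=-L_1$, the tensor $L_1v$ annihilates $\ker L_0$. The closed range theorem gives a distribution $w$, supported in $\Sigma$, with $L_0w=-L_1v$. Therefore
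\[\delta G(x^0v+w)=x^0L_0v+L_1v+L_0w=0\,.\]
It follows that $x^0v+w=\Lie_Y\bg$, with $Y=0$ on the outer collar. Differentiating in $x^0$ and using uniqueness gives $[\partial_0,Y]=X$. But on each inner collar $Y$ is Killing, and so independent of $x^0$. Hence every $K_a$ vanishes, which proves (iii).

\section{From approximate to exact solutions}\label{shadapp}
We prove lemma \ref{shad}. The idea is to evolve for a fixed short interval of $x^0$, extend the resulting Cauchy data beyond $\Sigma$, and repeat. The extension is a variant of localized deformation of the constraints \cite{CS,CD}. It is unobstructed because the constraints need not hold near $\partial\Sigma_2$.

Choose a region $\Sigma_1$ of the same type strictly between $\Sigma$ and $\Sigma_2$, and put $l=m+3$. All constants below depend only on $\bg$, $I$, $m$ and the regions.

\subsubsection*{Extending the constraints}
For a spatial metric $\gamma$ and a second fundamental form $\Pi$, let
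\[\cC(\gamma,\Pi)=\big(R[\gamma]-|\Pi|^2+(\mathrm{tr}\,\Pi)^2,\ \mathrm{div}\,\Pi-d\,\mathrm{tr}\,\Pi\big)\,.\]
This is a smooth map $H^{l+1}\times H^l\to H^{l-1}$. Let $\cD$ be its linearization at the data of a frozen metric $\bg_{t_*}$. Let $\Omega$ be the interior of $\Sigma_2\setminus\Sigma$. We claim that there is a bounded operator
\begin{equation}\label{T}
\cT:H_0^{l-1}(\Omega)\to H_0^{l+1}(\Omega)\times H_0^l(\Omega)\qquad\text{with}\quad \cD\cT f=f\ \text{on}\ \Sigma_1\,.
\end{equation}

The adjoint $\cD^*$ acts on a pair $\xi=(\xi^\perp,\xi^i)$ of a function and a vector. Up to invertible trace reversals, its two components are $\nabla_i\nabla_j\xi^\perp$ and $\nabla_{(i}\xi_{j)}$, plus terms of lower order. Differentiating the second component expresses $\nabla\nabla\xi^i$. So all second derivatives of $\xi$ are linear combinations of $\xi$, $\partial\xi$, $\cD^*\xi$ and first derivatives of the second component of $\cD^*\xi$.

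Ne\v cas' inequality \cite{Necas} states that $\|f\|_{H^j}\leq A(\|\partial f\|_{H^{j-1}}+\|f\|_{H^{j-1}})$ on a bounded Lipschitz domain, for every integer $j$. Applying it twice gives
\begin{equation}
\|\xi\|_{H^{1-l}}\leq A\big(\|\cD^*\xi\|_{H^{-l-1}\times H^{-l}}+\|\xi\|_{H^{-l}}\big)\,.
\end{equation}
Hence $\cD^*$ has closed range and finite-dimensional kernel. The range of $\cD$ on the spaces $H_0$ is then the annihilator of that kernel.

Elements of the kernel obey a closed system of ordinary differential equations along every curve. They are therefore smooth, and they vanish on a component of $\Omega$ if they vanish on an open subset of it. Every component of $\Omega$ meets $\Sigma_2\setminus\Sigma_1$. Consequently $\ran\cD$ has a finite-dimensional complement consisting of smooth functions supported outside $\Sigma_1$. This proves \eqref{T}.

Now let $\hat{\mathbf d}$ be the data of $\hat g$ at a time $t$ near $t_*$. Suppose we are given a solution of the constraints on $\Sigma$ at a small distance $\sigma'$ from $\hat{\mathbf d}$. Extend the difference to $\Sigma_2$ by a bounded linear operator, obtaining data $\mathbf d$. Then $\cC(\mathbf d)$ vanishes on $\Sigma$ and has norm at most $A(\sigma'+\sigma)$. Let $\chi$ be a cutoff that equals $1$ on $\Sigma_1$ and $0$ near $\partial\Sigma_2$. Consider
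\begin{equation}
f\mapsto-\chi\,\big[\cC(\mathbf d+\cT f)-\cD\cT f\big]\,.
\end{equation}
This maps a small ball of $H_0^{l-1}(\Omega)$ into that space, since the bracket vanishes on $\Sigma$. It is a contraction when $|t-t_*|$, $1/c$ and $\sigma'$ are small, because the derivative of $\cC$ is then close to $\cD$.

At its fixed point, $\mathbf d+\cT f$ solves the constraints on $\Sigma_1$. It agrees with the given data on $\Sigma$ and lies within $A(\sigma'+\sigma)$ of $\hat{\mathbf d}$. Finitely many values of $t_*$ cover $I$, so the constants are uniform. The same argument with $\Omega$ the interior of $\Sigma_2$, and $\mathbf d=\hat{\mathbf d}$, gives initial data within $A\sigma$ of $\hat{\mathbf d}$. In the axisymmetric case we average the linear operators over rotations.

\subsubsection*{Evolution}
Impose the gauge $\mathcal V^\mu=g^{\rho\sigma}(\Gamma^\mu_{\rho\sigma}[g]-\Gamma^\mu_{\rho\sigma}[\hat g])=0$. For $h=g-\hat g$, the reduced equations $R_{\mu\nu}=\nabla_{(\mu}\mathcal V_{\nu)}$ take the form
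\begin{equation}\label{red}
g^{\rho\sigma}\partial_\rho\partial_\sigma h_{\mu\nu}=\mathcal N_{\mu\nu}(x,h,\partial h)+2R_{\mu\nu}[\hat g]\,,\qquad\mathcal N(x,0,0)=0\,.
\end{equation}
In the coordinates $(x^0,x^i)$ the coefficients are bounded uniformly in $c$, and by (A1) the slices are uniformly spacelike.

We use the standard local theory of these equations \cite{CB}. There is a fixed $\Delta>0$ such that small data on $\Sigma_1$ at $x^0=\tau$ determine a solution on a domain of dependence containing $[\tau,\tau+\Delta]\times\Sigma$. The norm of $(h,\partial_0h)$ in $H^{l+1}\times H^l$ is bounded there by a constant times the sum of its initial norm and $\sigma$. If the constraints and $\mathcal V=0$ hold initially, then $\mathcal V$ vanishes throughout and $g$ is Ricci flat.

Let $\sigma_j$ be this norm on $\Sigma$ at the start of step $j$. We extend $(\gamma,\Pi)$ as above, and we extend the deviations of the lapse and the shift linearly. The condition $\mathcal V=0$ fixes the time derivatives of lapse and shift algebraically. On $\Sigma$ this procedure reproduces the previous values of $(g,\partial_0g)$. At the first step we use the lapse and shift of $\hat g$. Evolving for a time $\Delta$ gives
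\begin{equation}
\sigma_0\leq A\sigma\,,\qquad\sigma_{j+1}\leq A(\sigma_j+\sigma)\,,\qquad\text{so that}\quad\sigma_j\leq(2A)^{j+1}\sigma\quad(A\geq1)\,.
\end{equation}
At most $c|I|/\Delta+1$ steps are needed. Take $\Lambda>(|I|/\Delta)\log 2A$. The hypothesis $e^{\Lambda c}\sigma\to0$ then keeps all the data small.

On $\Sigma$, both $g$ and $\partial_0g$ are continuous from one step to the next. The same equation \eqref{red} holds on both sides, so the higher $x^0$ derivatives also match and obey corresponding bounds. The pieces thus form a single $C^m$ vacuum metric on $I\times\Sigma$. Converting $x^0$ derivatives into $t$ derivatives costs at most a factor $c^m$, which the strict inequality for $\Lambda$ absorbs. This proves the lemma.

\end{document}
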